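\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{\mc{K}^r_{r,r}}
\newcommand{\Kt}{\mc{K}^3_{3,3}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The range of the Tur\'an theorem for the extension of two disjoint edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be the $r$-graph obtained from two disjoint edges by covering each of the $r^2$ pairs between them with a further edge, using $r-2$ new vertices each time. Its Tur\'an number was determined by Hefetz and Keevash for $r=3$, and by Bene Watts, Norin and Yepremyan for $r\ge4$, once the number $n$ of vertices exceeds an unspecified threshold. We show that the true threshold is $(c+o(1))r^3$, where $c=1/(1-\ln(\e-1))=2.180\ldots$, and that for $r=3$ it is at most $10^8$. As $r\to\infty$, we also find the Tur\'an number asymptotically for every $n$, and an asymptotically sharp minimum degree condition that forces the extremal structure. The main tool is a stability theorem for lagrangians of intersecting families that is uniform in $r$.
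\end{abstract}

\section{Introduction}

Given an $r$-uniform hypergraph (or \emph{$r$-graph}) $F$, its \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $r$-graph on $n$ vertices that contains no copy of $F$. When $r\ge3$ and this number has order $n^r$, it is known exactly for rather few $F$ (see the survey \cite{K}). Many of the known results are proved by the stability method and the removal lemma, and so apply only to extremely large $n$.

In this paper we study the range of validity of one such result. The $r$-graph $\K$ consists of two disjoint edges $X$ and $Y$ and, for each $x\in X$ and $y\in Y$, an edge formed by $x$, $y$ and $r-2$ vertices that lie in no other edge. It has
\[ v_r:=2r+r^2(r-2) \]
vertices. Hefetz and Keevash \cite{HK} proved that for large $n$ the only extremal $3$-graph for $\Kt$ is the balanced complete $5$-partite $3$-graph $T^3_5(n)$, whose size we denote by $t^3_5(n)$. For $r\ge4$ they conjectured a different answer. The \emph{complete star} $S[A]$ consists of all $r$-sets with exactly one vertex in $A$, and a \emph{star} is any subgraph of a complete star. Let $s^r(n)$ be the largest size of a star on $n$ vertices. The conjecture was that $\ex(n,\K)=s^r(n)$ for $n$ large in terms of $r$. It was proved by Bene Watts, Norin and Yepremyan \cite{BNY}, and independently for $r=4$ by Wu, Peng and Chen \cite{WPC}. Larger matchings in $3$-graphs were treated by Jiang, Peng and Wu \cite{JPW}.

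For $r\ge4$, let $n_0(r)$ be the least integer such that, for all $n\ge n_0(r)$, every largest $\K$-free $r$-graph on $n$ vertices is a complete star. We know of no previous estimate for $n_0(r)$. Sharp Tur\'an results in which the uniformity grows with $n$ are available for certain degenerate problems (see \cite{KLLM}), whereas here the extremal density stays bounded away from zero. Our main result determines $n_0(r)$ asymptotically. Let $c=2.180\ldots$ be the solution of $1-\e^{-1/c}=1/\e$.

\begin{theorem}\label{th:main}
$n_0(r)=(c+o(1))r^3$. More precisely, the following hold for every $\eps>0$ and all sufficiently large $r$.
\begin{enumerate}[(i)]
\item If $n\ge(c+\eps)r^3$, then $\ex(n,\K)=s^r(n)$ and every extremal $r$-graph is a complete star.
\item If $v_r\le n\le(c-\eps)r^3$, then $\ex(n,\K)>s^r(n)$.
\end{enumerate}
\end{theorem}

Using \cite{BNY} for the finitely many remaining $r$, it follows that the conjecture of Hefetz and Keevash holds for all $r\ge4$ and $n\ge Cv_r$, where $C$ is an absolute constant. In the original case $r=3$ we obtain an explicit range.

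\begin{theorem}\label{th:three}
If $n\ge10^8$, then $T^3_5(n)$ is the unique largest $\Kt$-free $3$-graph on $n$ vertices.
\end{theorem}

We can also describe what happens below the threshold. For $n<v_r$ the problem is trivial, so the next result covers the whole range.

\begin{theorem}\label{th:all}
As $r\to\infty$, uniformly for $n\ge v_r$,
\[ \ex(n,\K)=\Big(\max\Big\{(v_r/n)^r,\ 1-\e^{-r^3/n},\ 1/\e\Big\}+o(1)\Big)\binom nr. \]
\end{theorem}

The upper bound in Theorem \ref{th:all} for $n<2r^3$ uses an inequality from a recent preprint of Chi, Sun and Wang \cite{CSW}. Our other theorems do not depend on it.

We deduce Theorem \ref{th:main}(i) from a minimum degree theorem. Write $\ell_r=(1-1/r)^{r-1}$; this is the limiting density of the largest star, and it decreases to $1/\e$. Liu, Mubayi and Reiher \cite{LMR} showed that, for fixed $r\ge4$ and large $n$, a $\K$-free $r$-graph with minimum degree at least $(\ell_r-\zeta_r)\binom{n-1}{r-1}$ is a star, for some $\zeta_r>0$. We find the best $\zeta_r$ asymptotically. (For the generalised triangle, a sharp result of this kind is due to Liu, Ren and Wang \cite{LRW}.)

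\begin{theorem}\label{th:degree}
Let $0<\eps<1$, let $r$ be sufficiently large and let $n\ge(c+\eps)r^3$. Then every $\K$-free $r$-graph on $n$ vertices with minimum degree at least $\big(1-\frac{1-\eps}{r}\big)\ell_r\binom{n-1}{r-1}$ is a star. This is false if $1-\eps$ is replaced by $1+\eps$.
\end{theorem}

As in \cite{HK,BNY}, the proofs go through lagrangians. A \emph{weighting} of a vertex set is a non-negative vector $x$ with sum $1$. For an $r$-graph $H$ let $p_H(x)=\sum_{X\in H}\prod_{i\in X}x_i$. The \emph{lagrangian} $\lambda(H)$ is the maximum of $p_H$ over all weightings. Given a graph $\Gamma$ on the same vertices, let $\Gamma(u)$ be the neighbourhood of $u$, and let $\Gamma[X]=X\cup\bigcup_{u\in X}\Gamma(u)$. Adapting the terminology of \cite{BFRT}, we call $H$ \emph{$\Gamma$-intersecting} if no edge of $H$ contains an edge of $\Gamma$, and $\Gamma[X]\cap Y\ne\es$ for all $X,Y\in H$.

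\begin{theorem}\label{th:lag}
Let $r\to\infty$, and let $H$ be a $\Gamma$-intersecting $r$-graph on $n\ge v_r$ vertices, for some graph $\Gamma$. Then $r!\lambda(H)\le1/\e+o(1)$. If $|H|\ge(1/\e-o(1))\binom nr$, then there is a set $A$ of $(1+o(1))n/r$ vertices with $|H\triangle S[A]|=o(\binom nr)$.
\end{theorem}

The first assertion also follows from \cite{BNY}. The point is the second, in which the errors are relative to $\binom nr$ and uniform in $r$.

We identify a hypergraph with its edge set, and write $T+u$ for $T\cup\{u\}$. For a $k$-graph $G$, let $\mu(G)$ be the probability that a uniformly random $k$-set is an edge, and let $d(x)$ and $d(x,y)$ be the same probability conditioned on the set containing $x$, or $x$ and $y$. We call these \emph{densities}. The \emph{link} of $x$ is $G_x=\{T: x\notin T,\ T+x\in G\}$. In Sections \ref{sec:prelim}--\ref{sec:turan} we let $r\to\infty$ with $n=n(r)\ge v_r$, and the vertex set $V$ has size $n$. All estimates are uniform in the vertices, sets and weightings concerned, but may depend on quantities that are declared fixed. We put $\eta=r^{-1/10}$. For $U\sub V$ let $\nu(U)=r|U|/n$. For a graph $\Gamma$ on $V$ let $\nu(\Gamma)$ be the expected number of edges of $\Gamma$ inside a random $r$-set.

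Section \ref{sec:prelim} collects facts about random sets and proves a lemma on rainbow matchings. Theorem \ref{th:lag} is proved in Section \ref{sec:lag}, and applied in Section \ref{sec:turan} to obtain Theorems \ref{th:main}, \ref{th:all} and \ref{th:degree}. Section \ref{sec:three}, which can be read on its own, treats $r=3$. We end with some open problems.

\section{Properties of random sets and shifted families}\label{sec:prelim}

Since $r^2/n=o(1)$, sampling $r$ vertices with or without replacement gives the same probabilities up to $o(1)$. In particular, suppose that $U_1,U_2\sub V$ are disjoint with $\nu(U_i)=O(1)$, and that $R$ is a random set of size $r-O(1)$. Then $|R\cap U_1|$ and $|R\cap U_2|$ are, up to $o(1)$ in total variation, independent Poisson variables with means $\nu(U_1)$ and $\nu(U_2)$. We use this without further comment. For a function $w$ on vertices we write $w(R)=\sum_{u\in R}w(u)$.

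\begin{lemma}\label{lem:var}
Let $R$ be a uniformly random $k$-subset of $[N]$. Let $\Gamma$ be a graph on $[N]$ with maximum degree at most $\Delta N/k$, and let $Z$ be the number of its edges inside $R$.
\begin{enumerate}[(i)]
\item If $w:[N]\to[0,W]$, then $\Var\,w(R)\le W\,\E w(R)$. Also, $\Var Z\le(1+2\Delta)\E Z$.
\item Let $\mc F$ be a $k$-graph on $[N]$ of density $\alpha$, and let $\delta>0$. If $d(x)\le\alpha-\delta$ for all $x\in U$, then $k|U|/N\le\alpha/\delta^2$. If $d(x,y)\le\alpha-\delta$ for all $xy\in\Gamma$, then $\E Z\le(1+2\Delta)\alpha/\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The events that $R$ contains two given disjoint sets are negatively correlated. This gives the first bound in (i). For the second, an edge of $\Gamma$ meets at most $2\Delta N/k$ others, and given that it lies in $R$, each of these does so with probability at most $k/N$. In (ii), let $Z'$ be $|R\cap U|$ or $Z$, respectively. Then
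\[ \delta\,\E Z'\le\E\big[(\E Z'-Z')\one_{R\in\mc F}\big]\le\sqrt{\alpha\Var Z'}, \]
and we apply (i).
\end{proof}

For the rest of this section let $k=r-2$, $s=r^2$ and $N=n-2r$, so that $N\ge ks$. With $R$ as above, define
\[ \theta=\sup_{w:[N]\to[0,\infty)}\PP\big(w(R)>w([N])/s\big). \]
We estimate $\theta$ using the following two results.

\begin{theorem}[Frankl \cite{F}]\label{th:frankl}
If $N\ge(2s-1)k-s+1$, then a $k$-graph on $N$ vertices without $s$ pairwise disjoint edges has at most $\binom Nk-\binom{N-s+1}k$ edges.
\end{theorem}

\begin{theorem}[Chi, Sun and Wang {\cite[Theorem 1.1]{CSW}}]\label{th:csw}
If $X_1,\dots,X_k$ are independent identically distributed non-negative random variables with mean at most $q\le1/k$, then $\PP(\sum_iX_i\ge1)\le\max\{1-(1-q)^k,(kq)^k\}$.
\end{theorem}

\begin{corollary}\label{cor:theta}
If $n\ge2r^3$, then $\theta\le1-\e^{-r^3/n}+o(1)$. For all $n\ge v_r$ we have $\theta\le\max\{(v_r/n)^r,1-\e^{-r^3/n}\}+o(1)$.
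\end{corollary}

\begin{proof}
No $s$ sets of weight greater than $w([N])/s$ are pairwise disjoint, so the first bound follows from Theorem \ref{th:frankl}. For the second, scale $w$ so that $w([N])=s$, sample with replacement, and apply Theorem \ref{th:csw} with $q=s/N$. Here $(ks/N)^k\le(v_r/n)^{r-2}\le(v_r/n)^r+2/r$.
\end{proof}

A \emph{rainbow matching} in $\mc F_1,\dots,\mc F_s$ is a choice of pairwise disjoint sets $F_i\in\mc F_i$. The next lemma finds one even when some of the families are sparse. The use of duality goes back to \cite{AFHRS}. Shifting and prefix counts are also combined with duality in the work of Ling \cite{L} on the rainbow matching conjecture.

\begin{lemma}\label{lem:rainbow}
Let $\mc F_1,\dots,\mc F_s$ be $k$-graphs on $[N]$, each of density at least $\eta/2$. Suppose that $n\ge r^5$, or that all but at most $r^{6/5}$ of them have density at least $\theta+\eta/2$. Then there is a rainbow matching.
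\end{lemma}

\begin{proof}
If $n\ge r^5$, then a random $k$-set meets a given set of $ks$ vertices with probability $O(1/r)<\eta/2$, so we can choose the sets greedily. Suppose that $n<r^5$. Simultaneous shifting preserves the sizes of the families and does not create a rainbow matching (see \cite{HLS}). We may therefore assume that each $\mc F_i$ is closed under replacing an element of a member by a smaller element outside that member.

It suffices to find $F_i\in\mc F_i$ with
\begin{equation}\label{eq:prefix}
\sum_{i=1}^s|F_i\cap[j]|\le j\qquad\text{for all }j\in[N].
\end{equation}
Indeed, list the elements of these sets, with multiplicity, in non-decreasing order. By \eqref{eq:prefix} the $t$th element is at least $t$. Replacing it by $t$, for every $t$, gives a rainbow matching.

Let $h=\lceil r^{9/5}\rceil$. Let $\mc F_i'$ consist of those $F\in\mc F_i$ that avoid $[2h]$ and satisfy $\big||F\cap[j]|-kj/N\big|\le r^{3/5}$ for all $j$. By Hoeffding's inequality \cite{H}, a random $k$-set fails these conditions with probability at most $2hk/N+2N\exp(-2r^{1/5})<\eta/4$. Thus each $\mc F_i'$ has density more than $\eta/4$, and all but $r^{6/5}$ of them have density more than $\theta$.

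Consider any $w:[N]\to[0,1]$ that vanishes on $[2h]$, and let $W=w([N])$. A family of density more than $\theta$ has a member of weight at most $W/s$. The variable $w(R)$ has mean $kW/N\le W/s$ and variance at most $k$. So, by Chebyshev's inequality, every $\mc F_i'$ has a member of weight at most $W/s+3\sqrt{k/\eta}$. Hence
\[ \sum_{i=1}^s\min_{F\in\mc F_i'}w(F)\le W+3r^{7/4}\le W+h. \]
By the minimax theorem there are random sets $F_i\in\mc F_i'$, which we take to be independent, such that $\sum_i\E w(F_i)\le w([N])+h$ for all such $w$ simultaneously.

For $j\le2h$, condition \eqref{eq:prefix} is trivial. For $j>2h$, taking $w$ to be the indicator of $[j]\sm[2h]$ shows that its left side has mean at most $j-h$. Each of the $s$ summands lies in an interval of length $2r^{3/5}$, so by Hoeffding's inequality \eqref{eq:prefix} fails for this $j$ with probability at most $\exp(-r^{2/5}/2)$. A union bound over $j$ completes the proof.
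\end{proof}

\section{Lagrangians of $\Gamma$-intersecting $r$-graphs}\label{sec:lag}

In this section we prove Theorem \ref{th:lag}. The idea is to find an edge $X$ with $\nu(\Gamma[X])\le1+o(1)$. As $\Gamma[X]$ meets every edge, it will serve as the centre of the star. To this end, for a weighting $x$ let
\[ P(x)=r!\sum_{X\in H}\prod_{i\in X}x_i\qquad\text{and}\qquad Q(x)=r!\sum_{X\in H}r\,x(\Gamma[X])\prod_{i\in X}x_i, \]
where $x(U)=\sum_{i\in U}x_i$. Thus $P(x)$ is the probability that $r$ independent samples from $x$ form an edge. We first observe that the usual symmetrisation argument for lagrangians \cite{FR} applies to $Q$ as well as to $P$.

\begin{lemma}\label{lem:affine}
Let $H$ be $\Gamma$-intersecting. Any linear combination of $P$ and $Q$ is maximised by a weighting whose support $I$ spans no edge of $\Gamma$. For such $I$, the $r$-graph $H[I]$ is intersecting, and $\Gamma[X]\cap I=X$ for all $X\in H[I]$.
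\end{lemma}

\begin{proof}
Let $ij\in\Gamma$, and transfer weight between $i$ and $j$. If $X\in H$ contains $i$ or $j$, then it contains exactly one of them and $\Gamma[X]$ contains both. In this case $\prod_{u\in X}x_u$ is affine in the amount transferred and $x(\Gamma[X])$ is constant. Otherwise, the product is constant and $x(\Gamma[X])$ is affine. So $P$ and $Q$ are both affine, and a maximiser with minimal support cannot be positive at both $i$ and $j$. The last sentence follows from the definitions.
\end{proof}

Next we deal with ordinary intersecting families. We use the biased Erd\H{o}s--Ko--Rado theorem \cite{AK}: if a random set contains each element independently with probability $p\le1/2$, then it belongs to a given intersecting family with probability at most $p$.

\begin{lemma}\label{lem:int}
Let $H$ be an intersecting $r$-graph, let $\Gamma$ be empty, and let $x$ be a weighting. Then $Q(x)\le2$ and $P(x)\le1/\e+o(1)$. If $P(x)\ge1/\e-o(1)$, then $Q(x)\le P(x)+o(1)$.
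\end{lemma}

\begin{proof}
Take independent samples from $x$. Let $q_m$ be the probability that the first $m$ are distinct and the next repeats one of them. Among $m+1$ samples, the $\binom{m+1}2$ events that a specified pair is the only coincidence are disjoint and equally likely. Hence $q_m\le m/\binom{m+1}2=2/(m+1)$, and in particular $Q(x)\le rq_r\le2$.

Let $\mc U$ be the family of all sets containing an edge of $H$; it is intersecting. Let $f(m)$ be the probability that the first $m$ samples are distinct and form a member of $\mc U$. Then $f(r)=P(x)$ and $f(m+1)\ge f(m)-q_m$. Now take a Poisson number of samples, with mean $\rho=r+r^{2/3}$. This number lies between $r$ and $r+2r^{2/3}$ with probability $1-o(1)$. Writing $a_i=\rho x_i$, we obtain
\[ P(x)\le\Phi(a)+o(1),\qquad\text{where}\quad\Phi(a)=\e^{-\sum_ia_i}\sum_{T\in\mc U}\prod_{i\in T}a_i. \]

Assume that $a_1$ is the largest coordinate, and let $b_i=\min\{a_i,1\}$. Comparing term by term gives $\Phi(a)\le\Phi(b)\prod_{i:a_i>1}a_i\e^{1-a_i}$. Moreover, $\Phi(b)$ is $\prod_i(1+b_i)\e^{-b_i}$ times the probability that $\mc U$ contains a random set in which each $i$ is present independently with probability $p_i=b_i/(1+b_i)$. As $\mc U$ is closed upwards, raising every $p_i$ to $p_1\le1/2$ does not decrease this probability, which is therefore at most $p_1$. Using $(1+b)\e^{-b}\le\e^{-b^2/6}$ for $0\le b\le1$, we conclude that
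\[ \Phi(a)\le a_1\e^{-a_1}\exp\Big(-\tfrac16\sum_{i>1}b_i^2\Big)\le1/\e. \]
If $P(x)\ge1/\e-o(1)$, this forces $a_1=1+o(1)$ and $\sum_{i>1}a_i^2=o(1)$. The first $r$ samples include $i$ with probability at most $rx_i\le a_i$, so $Q(x)\le a_1P(x)+\sum_{i>1}a_i^2=P(x)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lag}]
Lemmas \ref{lem:affine} and \ref{lem:int} give $P(x)\le1/\e+o(1)$ for all $x$, which is the first assertion. For the second, let $u$ be the uniform weighting, so $P(u)=\mu(H)-o(1)$. Choose $0<\xi=o(1)$ such that $P(u)\ge1/\e-\xi$ and $P(x)\le1/\e+\xi$ for all $x$. Put $\kappa=\sqrt\xi$, and let $x$ be the maximiser of $(1-\kappa)P+\kappa Q$ given by Lemma \ref{lem:affine}. Lemma \ref{lem:int} applies on the support of $x$. Since $Q(x)\le2$, comparison with $u$ gives $P(x)\ge1/\e-o(1)$, and hence $Q(x)\le P(x)+o(1)$. Comparing with $u$ again,
\[ \kappa(Q(u)-P(u))\le P(x)-P(u)+\kappa(Q(x)-P(x))\le2\xi+o(\kappa)=o(\kappa). \]
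But $Q(u)/P(u)$ is the average of $\nu(\Gamma[X])$ over $X\in H$. Thus there is an edge $X$ such that $A=\Gamma[X]$ has $\nu(A)\le1+o(1)$.

Every edge of $H$ meets $A$. Let $\beta$ be the density of the edges that have at least two vertices in $A$. Fix $\tau\in(0,1)$, and let $y$ be the weighting proportional to $1+\tau$ on $A$ and to $1$ elsewhere. Then
\[ 1/\e+o(1)\ge P(y)=\Big(1+\frac{\tau\nu(A)}r\Big)^{-r}\frac{r!}{n^r}\sum_{Y\in H}(1+\tau)^{|Y\cap A|}\ge\e^{-\tau}(1+\tau)(1/\e+\tau\beta)-o(1). \]
As $\e^\tau/(1+\tau)=1+O(\tau^2)$ and $\tau$ is arbitrary, $\beta=o(1)$. Hence $\mu(H\cap S[A])\ge1/\e-o(1)$. On the other hand, $\mu(S[A])=\nu(A)\e^{-\nu(A)}+o(1)$. It follows that $\nu(A)=1+o(1)$ and $\mu(H\triangle S[A])=o(1)$.
\end{proof}

\section{An application to the Tur\'an problem for large $r$}\label{sec:turan}

We start with the constructions. Stars are $\K$-free: in a copy of $\K$ inside $S[A]$, the vertices of $X\cap A$ and $Y\cap A$ would lie in a common edge. Putting each vertex in $A$ independently with probability $1/r$ gives $s^r(n)\ge\ell_r\binom nr$. Sampling with replacement shows that no star has density more than $\ell_r+o(1)$. Thus
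\begin{equation}\label{eq:star}
\ell_r\binom nr\le s^r(n)\le(1/\e+o(1))\binom nr.
\end{equation}
A complete $r$-graph on $v_r-1$ of the vertices is also $\K$-free, and has density at least $((v_r-r)/n)^r=(v_r/n)^r-o(1)$.

For the third construction, let $M=\lfloor\sqrt r\rfloor$, fix a set $U$ of $(r-M)^2-1$ vertices, and take all $r$-sets that have between $1$ and $M$ vertices in $U$. In a copy of $\K$ there would be at least $(r-M)^2$ pairs $xy$ with $x\in X\sm U$ and $y\in Y\sm U$. The edge covering each such pair would need its own vertex of $U$, so there is no copy. The density is $1-\e^{-r^3/n}+o(1)$. This proves the lower bound in Theorem \ref{th:all} and, by \eqref{eq:star} and the definition of $c$, also Theorem \ref{th:main}(ii).

Finally, we show that Theorem \ref{th:degree} is sharp. Let $|A|=\lfloor n/r\rfloor$, split $A$ as equally as possible into $A_1,\dots,A_r$, and choose distinct $b_1,\dots,b_r\notin A$. Delete from $S[A]$ all edges that contain $b_i$ and meet $A_i$ for some $i$, and add the edge $\{b_1,\dots,b_r\}$. Between any two disjoint edges there is a pair that lies in no edge, so the result is $\K$-free. It is not a star: a centre would contain some $b_i$, hence lie in $A_i+b_i$, and so miss an edge. In $S[A]$ every vertex has density $(1+O(r/n))\ell_r$. Each $b_i$ loses a proportion $1/r+O(r/n)$ of its edges, and each other vertex a proportion $O(r/n)$. So the minimum degree is at least $(1-1/r-O(r^{-2}))\ell_r\binom{n-1}{r-1}$.

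\subsection{Stability}

Let $G$ be a $\K$-free $r$-graph on $V$. Call a pair $xy$ \emph{light} if $d(x,y)<\eta$, and \emph{weak} if $d(x,y)<\theta+\eta$. From now on $\Gamma$ is the graph of light pairs.

\begin{lemma}\label{lem:embed}
Let $X,Y$ be disjoint edges of $G$. Suppose that $n\ge r^5$, or that there are at most $r^{6/5}$ weak pairs between $X$ and $Y$. Then some pair between them is light. Moreover, if $xy$ is the only such pair, then no edge $E$ of $G$ satisfies $E\cap(X\cup Y)=\{x,y\}$.
\end{lemma}

\begin{proof}
For $x\in X$ and $y\in Y$, let $\mc F_{xy}$ be the family of $(r-2)$-sets $T\sub V\sm(X\cup Y)$ with $T\cup\{x,y\}\in G$. Its density is at least $d(x,y)-O(1/r)$. If no pair is light, Lemma \ref{lem:rainbow} gives a rainbow matching, and hence a copy of $\K$.

Now suppose that $xy$ is the only light pair and that $E$ exists. Remove the members meeting $E$ from the other families, at a further cost of $O(1/r)$ in density, and replace $\mc F_{xy}$ by a copy of the largest of them. Lemma \ref{lem:rainbow} again gives a rainbow matching. Covering $xy$ by $E$, we obtain a copy of $\K$.
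\end{proof}

\begin{lemma}\label{lem:clean}
Fix $\delta>0$, and suppose that $\mu(G)\ge\theta+\delta$. Then $G$ has a $\Gamma$-intersecting subgraph $H$ with $\mu(G\sm H)=o(1)$.
\end{lemma}

\begin{proof}
Let $D=\{x:d(x)<\mu(G)-\delta/3\}$ and $D_0=\{x:d(x)<2\sqrt\eta\}\sub D$. By Lemma \ref{lem:var}(ii), $\nu(D)=O(1)$. Applying the same lemma to links, we see that each $x\notin D$ lies in $O(n/r)$ weak pairs, and that each $x\notin D_0$ has $\nu(\Gamma(x))=O(1/d(x))=O(\eta^{-1/2})$. The second part of Lemma \ref{lem:var}(ii) now shows that the graph of weak pairs avoiding $D$ has $\nu=O(1)$. Hence the graph $\Gamma'$ of light pairs avoiding $D_0$ has
\[ \nu(\Gamma')\le O(1)+\nu(D)\cdot O(\eta^{-1/2})=O(\eta^{-1/2}). \]
Delete all edges that meet $D_0$ or contain a pair from $\Gamma'$. Their density is at most $2\sqrt\eta\,\nu(D)+\eta\,\nu(\Gamma')=o(1)$, and no remaining edge contains a light pair. If $n\ge r^5$, we are done by Lemma \ref{lem:embed}.

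If $n<r^5$, we also delete all edges that have more than $r^{1/10}$ vertices in $D$, or more than $r^{1/10}$ vertices forming weak pairs with a single vertex outside $D$. A random $r$-set has at least $j$ vertices in a set $U$ with probability at most $\nu(U)^j/j!$. By a union bound over at most $n+1$ sets $U$, each with $\nu(U)=O(1)$, the deleted edges have density $o(1)$. Between two remaining edges there are at most $3r^{11/10}<r^{6/5}$ weak pairs, so Lemma \ref{lem:embed} again applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
If $\mu(G)\ge\theta+\delta$ for a fixed $\delta>0$, then Lemma \ref{lem:clean} and Theorem \ref{th:lag} give $\mu(G)\le1/\e+o(1)$. Hence $\mu(G)\le\max\{\theta,1/\e\}+o(1)$ in all cases, and we apply Corollary \ref{cor:theta}. The lower bound was shown above.
\end{proof}

\subsection{Proof of Theorem \ref{th:degree}}

Let $G$ satisfy the hypotheses, so $d(x)\ge1/\e-o(1)$ for all $x$. As $n\ge(c+\eps)r^3>2r^3$, the first part of Corollary \ref{cor:theta} shows that $\theta$ is below $1/\e$ by a fixed amount. By Lemma \ref{lem:var}(ii), every vertex lies in $O(n/r)$ weak pairs, and the graph of weak pairs has $\nu=O(1)$. By Lemma \ref{lem:clean} and Theorem \ref{th:lag}, there is a set $A$ with
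\begin{equation}\label{eq:close}
\nu(A)=1+o(1)\qquad\text{and}\qquad\mu(G\triangle S[A])=o(1).
\end{equation}
Let $\Gamma_A$ be the graph of light pairs that are not contained in $A$. Put $w(x)=\nu(\Gamma(x))$ for $x\notin A$, and $w(x)=0$ for $x\in A$. When a vertex $u$ is under discussion, $T$ denotes a random $(r-1)$-subset of $V\sm\{u\}$. The following lemma holds for any $A$ satisfying \eqref{eq:close}.

\begin{lemma}\label{lem:block}
\begin{enumerate}[(i)]
\item $\nu(\Gamma_A)=o(1)$, and so $\E w(T)=o(1)$.
\item For fixed $C,\delta>0$, no edge $X$ of $G$ has $\nu(\Gamma[X])\le C$ and $\nu(A\sm\Gamma[X])\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a random $r$-set, and let $Z$ count the edges of $\Gamma_A$ inside $R$. By Lemma \ref{lem:var}(i), $\E Z^2=O(1)$. Every pair in $\Gamma_A$ has density $1/\e+o(1)$ in $S[A]$ and less than $\eta$ in $G$. Therefore
\[ (1/\e-o(1))\E Z\le\E\big[Z\one_{R\in S[A]\sm G}\big]\le\sqrt{\E Z^2\cdot\mu(S[A]\sm G)}=o(1), \]
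which proves (i).

Suppose that $X$ contradicts (ii). With probability at least $\delta\e^{-C-2}$, the set $R$ belongs to $S[A]$ and avoids $\Gamma[X]$. It belongs to $S[A]\sm G$ with probability $o(1)$. The expected number of weak pairs between $X$ and $R$ is $O(r)$, so there are more than $r^{6/5}$ with probability $o(1)$. Some choice of $R$ thus contradicts Lemma \ref{lem:embed}.
\end{proof}

Next we show that every vertex behaves like a vertex of the star. Let $\beta(u)=\PP(T\in G_u,\ T\cap A=\es)$.

\begin{lemma}\label{lem:types}
We can choose $A$ satisfying \eqref{eq:close} so that
\begin{enumerate}[(i)]
\item every $a\in A$ has $\PP(T\notin G_a,\ T\cap A=\es)=o(1)$ and $\nu(\Gamma(a)\sm A)=o(1)$,
\item every $b\notin A$ has $\beta(b)=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $u$ let $y(u)=\nu(A\sm\Gamma(u))$. Note that
\begin{equation}\label{eq:avoid}
\PP(T\in G_u,\ T\cap\Gamma(u)\ne\es)\le\eta\,\nu(\Gamma(u))=o(1).
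\end{equation}
Suppose that $y(u)\ge\delta$ for a fixed $\delta>0$. By Lemma \ref{lem:block}(i), $w(T)\le\delta/3$ with probability $1-o(1)$. If such a $T$ avoids $A$, then $X=T+u$ has $\nu(\Gamma[X])=O(1)$ and $\nu(A\sm\Gamma[X])\ge\delta/2$, so it is not an edge by Lemma \ref{lem:block}(ii). Hence $\beta(u)=o(1)$. Together with \eqref{eq:avoid}, this gives
\[ d(u)\le\PP(T\text{ meets }A\text{ but not }A\cap\Gamma(u))+o(1)=(\e^{y(u)}-1)/\e+o(1). \]
As $d(u)\ge1/\e-o(1)$, we must have $y(u)>1/2$.

Let $A'=\{u:y(u)\le1/2\}$. We have shown that $\beta(u)=o(1)$ for $u\notin A'$, and that $y(u)=o(1)$ for $u\in A'$. For $u\in A'$, by \eqref{eq:avoid},
\[ 1/\e-o(1)\le\PP\big(T\in G_u,\ T\cap(A\cup\Gamma(u))=\es\big)\le\e^{-1-\nu(\Gamma(u)\sm A)}+o(1). \]
So $u$ has both properties in (i).

Each vertex of $A'\sm A$ has degree at least $(1-o(1))n/r$ in $\Gamma_A$, so $\nu(A'\sm A)=o(1)$ by Lemma \ref{lem:block}(i). Each vertex of $A\sm A'$ has density $1/\e-o(1)$ in $S[A]\sm G$, so $\nu(A\sm A')=o(1)$ by \eqref{eq:close}. Replacing $A$ by $A'$ therefore changes all the quantities concerned by $o(1)$, and $A'$ is as required.
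\end{proof}

Fix $A$ as in Lemma \ref{lem:types}, with $w$ and $\beta$ defined accordingly, and let $B=V\sm A$. It remains to show that every edge has exactly one vertex in $A$.

\begin{lemma}\label{lem:two}
No edge of $G$ has two vertices in $A$.
\end{lemma}

\begin{proof}
Suppose that an edge $E$ contains distinct $a,a'\in A$. Let $T_1,T_2$ be independent random $(r-1)$-subsets of $B\sm E$. With probability $1-o(1)$ they are disjoint. By Lemma \ref{lem:types}(i), with probability $1-o(1)$ both $X=T_1+a$ and $Y=T_2+a'$ are edges, $T_1$ avoids $\Gamma(a')$, and $T_2$ avoids $\Gamma(a)$. The expected number of light pairs between $T_1$ and $T_2$ is $O(\nu(\Gamma_A))=o(1)$, and the expected number of weak pairs between $X$ and $Y$ is $O(1)$. So we can choose $X$ and $Y$ with at most $r^{6/5}$ weak pairs between them, and no light pair other than possibly $aa'$. This contradicts Lemma \ref{lem:embed}.
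\end{proof}

\begin{lemma}\label{lem:none}
No edge of $G$ lies inside $B$.
\end{lemma}

\begin{proof}
Let $b\in B$, and let $\sigma$ be its density in $S[A]$. Writing $q=(|A|-1)/(n-1)$, we have
\[ \sigma=\frac{|A|\binom{n-|A|-1}{r-2}}{\binom{n-1}{r-1}}\le\frac{|A|}{|A|-1}(r-1)q(1-q)^{r-2}\le\frac{|A|}{|A|-1}\,\ell_{r-1}=\ell_r+O(r^{-2}). \]
Let $\mc M$ be the event that $T+b\in S[A]\sm G$. By Lemma \ref{lem:two}, $d(b)=\sigma-\PP(\mc M)+\beta(b)$. So the minimum degree condition gives
\begin{equation}\label{eq:missing}
\PP(\mc M)\le\beta(b)+\frac{1-\eps+o(1)}{\e r}=o(1).
\end{equation}

Let $Z=|T\cap\Gamma(b)|$ and $z=\E Z=(1+o(1))w(b)=O(1)$. As in Lemma \ref{lem:block}(i), $\E[Z\one_{\mc M}]\ge(1/\e-o(1))z$. By Cauchy--Schwarz and \eqref{eq:missing} the left side is $o(1)$, so $z=o(1)$. Since $Z\le1+Z(Z-1)$, the left side is also at most $\PP(\mc M)+z^2$. It follows that
\begin{equation}\label{eq:w}
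w(b)\le(\e+o(1))\PP(\mc M)\le(\e+o(1))\beta(b)+\frac{1-\eps+o(1)}r.
\end{equation}
In particular $W:=\max_{b\in B}w(b)=o(1)$.

By Lemma \ref{lem:block}(ii), every edge $X\sub B$ has $w(X)\ge1-o(1)$. Hence $\beta(b)\le\PP(w(T)\ge1/2)$. Now $w(T)$ has mean $o(1)$, and variance $o(W)$ by Lemma \ref{lem:var}(i). So Chebyshev's inequality gives $\beta(b)=o(W)$ for all $b\in B$. Substituting in \eqref{eq:w} yields $W\le(1-\eps+o(1))/r$. Thus every $r$-set $X\sub B$ has $w(X)\le1-\eps+o(1)$, and is not an edge.
\end{proof}

By Lemmas \ref{lem:two} and \ref{lem:none} we have $G\sub S[A]$. This proves Theorem \ref{th:degree}.\qed

\subsection{Proof of Theorem \ref{th:main}}

Part (ii) has been proved. For (i) we may assume that $\eps\le1/2$. Let $G$ be a largest $\K$-free $r$-graph on $n\ge(c+\eps)r^3$ vertices. Call $|G'|-s^r(j)$ the \emph{excess} of an $r$-graph $G'$ on $j$ vertices, so $G$ has non-negative excess. Duplicating a vertex of maximum degree in a largest star shows that, for $j\ge r^3$,
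\[ s^r(j)-s^r(j-1)\ge\frac{r\,s^r(j-1)}{j-1}\ge\frac{j-r}{j-1}\,\ell_r\binom{j-1}{r-1}\ge\Big(1-\frac1{4r}\Big)\ell_r\binom{j-1}{r-1}. \]
Starting from $G$, repeatedly delete a vertex of degree less than $(1-\frac1{2r})\ell_r\binom{j-1}{r-1}$, where $j$ is the current number of vertices. Each deletion increases the excess by at least $\binom jr/(12j)$.

Let $m=\lceil(1-\eps/10)n\rceil\ge(c+\eps/2)r^3$. If the process reached $m$ vertices, the excess would be at least $\frac{\eps}{200}\binom mr$. This is impossible by \eqref{eq:star} and the case of Theorem \ref{th:all} with at least $2r^3$ vertices. So the process stops earlier, and by Theorem \ref{th:degree}, applied with $\eps/2$, it stops at a star. A star cannot have positive excess, so no vertex was deleted. Hence $G$ is a star with $s^r(n)$ edges, and is therefore complete.\qed

\section{The case of $3$-graphs}\label{sec:three}

Here we prove Theorem \ref{th:three}. We use \cite[Theorem 1.2]{HK}: $\lambda(K^3_5)=2/25$, and every other intersecting $3$-graph without isolated vertices has lagrangian at most $2/25-10^{-3}$. As in Section \ref{sec:lag}, we symmetrise a perturbation of $p_H$. This time it is a combination of clique counts, in the manner of Bollob\'as \cite{B}.

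In this section a pair is \emph{light} if it lies in at most $12$ edges of $G$. If there is no light pair between two disjoint edges $X$ and $Y$, then we can extend them greedily to a copy of $\Kt$. The same holds if there is just one light pair and it lies in an edge whose third vertex is outside $X\cup Y$, as we can use this edge first. A $3$-graph is \emph{$5$-partite} if its vertices can be split into five parts so that no edge has two vertices in one part. Considering a random partition gives
\begin{equation}\label{eq:t}
t^3_5(m)\ge\tfrac{12}{25}\tbinom m3\ge\tfrac2{25}m^3-0.24m^2.
\end{equation}

\begin{lemma}\label{lem:almost}
Let $G$ be a $\Kt$-free $3$-graph on $m>7000$ vertices. Then $|G|\le\frac2{25}m^3+6m^2$. If $|G|\ge t^3_5(m)$, then $G$ can be made $5$-partite by deleting at most $7005$ vertices.
\end{lemma}

\begin{proof}
Let $H$ consist of the edges containing no light pair, so $|G\sm H|\le6m^2$. If every pair in a set $I$ lies in an edge of $H[I]$, then $H[I]$ is intersecting. A \emph{$j$-clique} is a $j$-set all of whose triples are in $H$. Let $k_j(x)=\sum_J\prod_{i\in J}x_i$, summed over the $j$-cliques $J$. Consider a linear combination of $k_3,k_4,k_5$, and a maximising weighting with minimal support $I$. If two vertices of $I$ lay in no edge of $H[I]$, the function would be affine under transfers of weight between them, contrary to minimality. Hence $H[I]$ covers all pairs in $I$, and is intersecting. Applied to $k_3$, this gives $|H|\le\frac2{25}m^3$ and the first assertion.

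Now let $\delta=7000/m$ and $\Psi=k_3+\frac18\big((1-\delta)k_4-25k_5\big)$. We claim that
\begin{equation}\label{eq:psi}
\Psi(x)\le\tfrac2{25}-\tfrac{\delta}{1000}\qquad\text{for every weighting }x.
\end{equation}
Take $x$ and $I$ as above. Suppose first that $H[I]=K^3_5$. For distinct $i,j\in I$, with $x_i+x_j$ and the other coordinates fixed, $\Psi$ is an affine function of $x_ix_j$. It is strictly increasing by minimality of $I$, so $x_i=x_j$. Thus $x$ is uniform on $I$, and equality holds in \eqref{eq:psi}. Otherwise, $k_3(x)\le2/25-10^{-3}$. Any two $4$-cliques in $I$ share three vertices, since $H[I]$ is intersecting. So they all lie in one $5$-set, or all contain one triple. Hence $k_4(x)\le\max\{5/5^4,1/4^4\}=1/125$, and \eqref{eq:psi} follows.

If $|G|\ge t^3_5(m)$, then $|H|/m^3>2/25-\delta/1000$ by \eqref{eq:t}. Let $N_j$ be the number of $j$-cliques. Evaluating \eqref{eq:psi} at the uniform weighting gives $25N_5>(1-\delta)mN_4$. For a $4$-clique $J$, let $C(J)$ be the set of vertices that extend it to a $5$-clique. By Cauchy--Schwarz, as in the argument of Moon and Moser \cite{MM},
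\[ \sum_{K}\sum_{u\in K}|C(K\sm\{u\})|=\sum_J|C(J)|^2\ge\frac{(5N_5)^2}{N_4}>(1-\delta)mN_5, \]
where $K$ runs over the $5$-cliques. So there is $K$ for which the five sets $V_u=C(K\sm\{u\})\sm K$, $u\in K$, have total size more than $m-7005$.

These sets are disjoint. Indeed, if $v$ lay in two of them, then $K+v$ would contain no light pair and would span two disjoint edges. Next suppose that $\{v,v',z\}\in G$ with $v,v'\in V_u$ and $z\notin K$. Write $K\sm\{u\}=\{a,b,a',b'\}$. Then $\{v,a,b\}$ and $\{v',a',b'\}$ are edges avoiding $z$, and only $vv'$ can be a light pair between them. This gives a copy of $\Kt$. Hence $G$ is $5$-partite on $\bigcup_uV_u$.
\end{proof}

We now put the deleted vertices back one at a time, following the vertex extension method of \cite{LMR}.

\begin{lemma}\label{lem:extend}
Let $G$ be a $\Kt$-free $3$-graph on $m\ge10^7$ vertices with minimum degree at least $0.2399m^2$. Suppose that $G[U]$ is $5$-partite, where $|U|\ge0.9999m$, and that $v\notin U$. Then $G[U+v]$ is $5$-partite.
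\end{lemma}

\begin{proof}
Every vertex is in at least $0.2398m^2$ edges whose other two vertices lie in $U$. Let $V_1,\dots,V_5$ be the parts of $G[U]$. A vertex of $V_i$ has degree at most $\frac38(m-|V_i|)^2$ in $G[U]$. This gives $|V_i|\le0.2004m$ for all $i$, and hence $|V_i|\ge0.1983m$. Call a triple \emph{missing} if it meets three parts but is not an edge. Each $a\in U$ lies in at most $(6\cdot0.2004^2-0.2398)m^2<0.0012m^2$ missing triples. A light pair between two parts lies in more than $0.59m$ missing triples. So $a$ forms light pairs with fewer than $0.0021m$ vertices in each part other than its own.

Call a part \emph{large} if at least $0.04m$ of its vertices form non-light pairs with $v$. If two parts were not large, then at most $0.6812m$ vertices of $U$ would form non-light pairs with $v$. The degree of $v$ in $G[U+v]$ would then be at most $(0.6812m)^2/2+12m<0.2398m^2$, which is false. So we may assume that $V_1,\dots,V_4$ are large.

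Let $\{v,a,b\}$ be an edge with $a,b\in U$, and suppose that $\{a,b\}$ avoids three large parts. Each of these parts has at least $0.0358m$ vertices that form no light pair with $v$, $a$ or $b$. Since $0.0358^2>0.0012$, there is an edge with one vertex in each of these three subsets. Together with $\{v,a,b\}$ it extends to a copy of $\Kt$, a contradiction. Therefore $a$ and $b$ lie in two different parts among $V_1,\dots,V_4$, and we can add $v$ to $V_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
The $3$-graph $T^3_5(n)$ is $\Kt$-free, since the six vertices of $X\cup Y$ would need distinct parts. Let $G$ be $\Kt$-free with $n\ge10^8$ vertices and at least $t^3_5(n)$ edges. Repeatedly delete a vertex of degree less than $0.2399m^2$, where $m$ is the current number of vertices. By duplicating a vertex and using \eqref{eq:t},
\[ t^3_5(m)-t^3_5(m-1)\ge\frac{3\,t^3_5(m-1)}{m-1}\ge0.24m^2-1.2m. \]
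So while $m\ge10^7$, each deletion increases the excess over $t^3_5(m)$ by at least $5\cdot10^{-5}m^2$. By Lemma \ref{lem:almost} and \eqref{eq:t}, the excess is at most $6.24m^2$. The process therefore stops after at most $125000$ deletions, with $m>0.99\cdot10^8$ and so $7005<10^{-4}m$.

By Lemma \ref{lem:almost} and repeated use of Lemma \ref{lem:extend}, the remaining $3$-graph is $5$-partite. Its excess cannot be positive, so no vertex was deleted. Thus $G$ is $5$-partite with at least $t^3_5(n)$ edges, which means that $G\cong T^3_5(n)$.
\end{proof}

\section{Concluding remarks and open problems}

For $v_r\le n\le cr^3$ we have determined $\ex(n,\K)$ only asymptotically. It would be interesting to find the extremal $r$-graphs in this range, and the second term of $n_0(r)$. The choice $M=\lfloor\sqrt r\rfloor$ in our construction was made for convenience, and the best choice has to balance the size of $U$ against the loss of the sets that meet $U$ in more than $M$ vertices.

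For small $r$ much remains open. We have not made the $o(1)$ term in Theorem \ref{th:main} explicit, and the bound $10^8$ in Theorem \ref{th:three} is presumably far from the truth. We also do not know the exact minimum degree that forces a $\Kt$-free $3$-graph to be $5$-partite.

\end{document}
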